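\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bangle#1{\langle #1 \rangle}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[On generating pairs]
{On generating pairs \\ of a multigraded algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A02, 14L24}

\begin{abstract}
Arzhantsev and Hausen found a combinatorial and a geometric
criterion for the equality $A_{nu}A_{nv} = A_{nu+nv}$ to hold in a
multigraded algebra $A$ for all sufficiently divisible $n$.
We derive both from one identity, which follows from the
Nullstellensatz by comparing degrees.
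The geometric criterion is obtained for normal algebras
instead of factorial ones.
\end{abstract}

\maketitle

\section{Statement and discussion of the theorems}

This note gives short proofs of the two theorems of
Arzhantsev and Hausen~\cite{AH} on products of homogeneous
components. Throughout, $\KK$ is an algebraically closed field,
$M$ is a lattice, and
$$
A \ = \ \bigoplus_{u \in M} A_u
$$
is a finitely generated, $M$-graded $\KK$-algebra which is an
integral domain. For vector subspaces $E,F \subseteq A$, we write $EF$
for the span of the products $fg$ with $f \in E$ and $g \in F$.
The degrees of the nonzero homogeneous elements generate the
{\em weight cone\/} $\omega(A) \subseteq \QQ \otimes_\ZZ M$.
Following~\cite{AH}, a pair $u,v \in \omega(A) \cap M$ is
{\em generating\/} if, for some $m > 0$,
$$
A_{kmu}A_{kmv} \ = \ A_{km(u+v)}
\qquad \text{for all } k > 0.
$$

The first theorem is phrased in terms of the following cones,
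taken from~\cite{BH}.
For a closed point $x$ of $X := \Spec(A)$, the degrees of the
homogeneous elements not vanishing at $x$ generate the
{\em orbit cone\/} $\omega(x)$.
Each $w \in \omega(A)$ has a set of {\em semistable points\/}
and a {\em GIT-cone},
$$
X(w) \ := \ \{x \in X; \; w \in \omega(x)\},
\qquad
\lambda(w) \ := \ \bigcap_{x \in X(w)} \omega(x).
$$
Berchtold and Hausen~\cite{BH} showed that the GIT-cones form a fan,
the {\em GIT-fan}; we shall not need this fact.
The relative interior of a cone $\lambda$ is denoted by
$\lambda^\circ$.

\begin{theorem}[{\cite[Thm.~1.1]{AH}}]
\label{first}
For $u,v \in \omega(A) \cap M$, the following holds.
\begin{enumerate}
\item[(i)]
If the pair $u,v$ is generating, then some GIT-cone contains
both $u$ and $v$.
\item[(ii)]
If $u \in \lambda^\circ$ and $v \in \lambda$ for some GIT-cone
$\lambda$, then the pair $u,v$ is generating.
\end{enumerate}
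\end{theorem}

Two weights on the boundary of a GIT-cone need not form a
generating pair, see~\cite[Ex.~1.2]{AH}.
The second theorem treats such pairs by means of quotients.
For $w \in \omega(A) \cap M$, let $Y(w)$ be the good quotient
of $X(w)$ by the torus $\Spec(\KK[M])$.
It is glued from the charts $\Spec\, (A_f)_0$, where
$0 \ne f \in A_{nw}$ and $n > 0$, and the preimage of such a chart
in $X(w)$ is $X_f$.
If $u,v$ lie in a common GIT-cone, then $X(u+v)$ is contained in
$X(u)$ and in $X(v)$, see Proposition~\ref{key}.
These inclusions induce a morphism
$$
\kappa \colon Y(u+v) \ \to \ Y(u) \times Y(v),
$$
whose image is called $Z(u,v)$.

\begin{theorem}
\label{second}
Suppose that $A$ is normal, that $u,v \in \omega(A) \cap M$
lie in a common GIT-cone, and that $u \in \omega(A)^\circ$.
Then the pair $u,v$ is generating if and only if
$Z(u,v)$ is a normal variety.
\end{theorem}

This contains~\cite[Thm.~1.5]{AH}, where it is assumed in addition that
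$A$ is factorial, that $v \in \omega(A)^\circ$, and that the points
with $\omega(x) \ne \omega(A)$ form a set of codimension at least two.
Neither of the two hypotheses that we retain can be omitted.

\begin{example}
For the homogeneous coordinate ring of a nodal plane cubic, the
pair $u = v = 1$ is generating, but $Z(u,v)$ is isomorphic to the cubic.
Next, consider the normal algebra
$$
A \ := \ \KK[T_1, \ldots, T_5] \, / \, \bangle{T_5^2 - T_1T_2T_3T_4},
$$
where $T_1,T_2$ have degree $u := (1,0)$, where $T_3,T_4$ have degree
$v := (0,1)$, and $T_5$ has degree $u+v$.
The positive quadrant is a GIT-cone, and
$Z(u,v) = \PP^1 \times \PP^1$ is normal.
However, $T_5(T_1T_3)^{n-1} \notin A_{nu}A_{nv}$ for all $n > 0$.
\end{example}

\begin{remark}
The proofs in~\cite{AH} start from the fan theorem of~\cite{BH}.
They use ample sheaves on the quotients and a K\"unneth isomorphism
to show that a pair in a common GIT-cone is generating exactly when
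$\kappa$ is a closed embedding.
For the second theorem, they also use the theory of $V$-embeddings
from~\cite{AH2}.
We know of no other proofs; the application to lattice polyhedra
in~\cite{Ar} quotes Theorem~\ref{first} from~\cite{AH}.

None of these tools is used below.
Theorem~\ref{first} is proved inside the ring $A$, from the
Nullstellensatz, Nakayama's lemma and the basic facts on Veronese
subalgebras. Quotient spaces enter only because the statement of
Theorem~\ref{second} mentions them.
\end{remark}

\begin{remark}
Several ingredients have predecessors.
The argument for Theorem~\ref{first}~(i), and the idea of recognizing
$Y(u+v)$ as the normalization of $Z(u,v)$, come from~\cite{AH}.
Proposition~\ref{key} is a variant of one direction
of~\cite[Prop.~2.1]{AH}, which is deduced there from the fan theorem.
When $A_0$ is a field, Arai, Echizenya and
Kurano~\cite[Thms.~3.1 and~4.1]{AEK} prove closely related
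statements algebraically, by a reduction to $\ZZ^2$-gradings,
degree estimates and valuations.
Formula~\eqref{reduction} expresses that $\bangle{A_uA_v}$ is a
reduction of the ideal $\bangle{A_{u+v}}$ in the sense of Northcott and
Rees~\cite{NR}, and our use of Nakayama's lemma is a simple case of the
cancellation argument familiar from that theory; compare
also~\cite[Prop.~4.7]{ELMNP}.
What this note adds is the direct proof of
Proposition~\ref{key} by a twofold use of~\eqref{identity},
and the direct passage from~\eqref{reduction} to the two theorems.
\end{remark}

\section{Proof of the theorems}

For a vector subspace $E \subseteq A$, let $\bangle{E}$ be the ideal
it generates and $V(E) \subseteq X$ its zero set.
Taking homogeneous parts gives
\begin{equation}
\label{degrees}
\bangle{E} \cap A_{w+w'} \ = \ E A_{w'}
\qquad \text{whenever } E \subseteq A_w.
\end{equation}
Three facts are immediate from the definitions.
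The sets $X(w)$ and $\lambda(w)$ depend only on the ray
through $w$.
We have $v \in \lambda(w)$ if and only if $X(w) \subseteq X(v)$.
For $w \in \omega(A) \cap M$, we have $x \in X(w)$ if and only if
$f(x) \ne 0$ for some $f \in A_{nw}$ with $n > 0$.

Call $w \in \omega(A) \cap M$ {\em standard\/} if
$A_{nw} = A_w^n$ for all $n > 0$.
In this case, $X \setminus X(w) = V(A_w)$, and $A_w \ne 0$ because $A$ is
a domain.
For any $w \in \omega(A) \cap M$, the algebra
$\bigoplus_{n \ge 0} A_{nw}$ is finitely generated by Gordan's lemma.
Hence $A_w$ is a finite $A_0$-module, and all sufficiently divisible
multiples of $w$ are standard, see~\cite[Ch.~III, \S 1, Prop.~3]{Bo}.
Multiplying $u$ and $v$ by a common positive integer affects neither the
hypotheses nor the conclusions of the theorems.
So we may assume, whenever convenient, that $u$, $v$ and $u+v$ are standard.

\begin{proposition}
\label{key}
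If $u,v \in \omega(A) \cap M$ lie in a common GIT-cone, then
$X(u+v) \subseteq X(u) \cap X(v)$.
If, moreover, $u$, $v$ and $u+v$ are standard, then there is an $N > 0$ with
\begin{equation}
\label{reduction}
A_{(n+N)(u+v)} \ = \ A_u^n A_v^n A_{N(u+v)}
\qquad \text{for all } n > 0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u$, $v$ and $u+v$ are standard.
Let $w$ be any standard weight with $X(w) \subseteq X(u) \cap X(v)$,
that is, with $V(A_uA_v) \subseteq V(A_w)$.
By the Nullstellensatz, $A_{Nw} = A_w^N \subseteq \bangle{A_uA_v}$ for some
$N > 0$. Multiplying by $A_{u+v}$ and applying~\eqref{degrees}, we obtain
the nontrivial inclusion of
\begin{equation}
\label{identity}
A_{u+v} A_{Nw} \ = \ A_uA_v A_{Nw}.
\end{equation}

We use this identity twice. First take a standard $w$ with
$u,v \in \lambda(w)$, and suppose that some $x \in X(u+v)$ lies outside
$X(u) \cap X(v)$.
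Then $A_{u+v}$ contains a unit of the local ring $\mathcal{O}_{X,x}$, whereas
$A_uA_v$ lies in its maximal ideal $\mathfrak{m}$.
By~\eqref{identity}, the nonzero ideal $I := A_{Nw}\mathcal{O}_{X,x}$
satisfies $I \subseteq \mathfrak{m}I$, contrary to Nakayama's lemma.
This proves the first assertion.

Consequently, we may also take $w := u+v$.
Then~\eqref{identity} reads $A_{u+v}^{N+1} = A_uA_vA_{u+v}^N$,
and~\eqref{reduction} follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
For~(i), let $m$ be as in the definition of a generating pair.
Given $x \in X(u+v)$, choose $k > 0$ and $h \in A_{k(u+v)}$ with
$h(x) \ne 0$.
From $h^m \in A_{kmu}A_{kmv}$ we get $x \in X(u) \cap X(v)$.
Thus $u,v \in \lambda(u+v)$.

For~(ii), write $\lambda = \lambda(w)$ with $w \in M$.
Since $u \in \lambda^\circ$, we have $lu - w \in \lambda$ for some
integer $l > 0$.
Proposition~\ref{key}, applied to the pair $w$, $lu-w$, gives
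$$
X(u) \ = \ X(lu) \ \subseteq \ X(w) \ \subseteq \ X(v).
$$
Assume now that $u$, $v$ and $u+v$ are standard.
By the Nullstellensatz, $A_u^e \subseteq \bangle{A_v}$ for some $e > 0$.
Take $N$ as in~\eqref{reduction}, and let $n \ge eN$.
Then $A_u^n \subseteq \bangle{A_v}^N$, and therefore
$$
A_{(n+N)(u+v)}
\ \subseteq \
\bangle{A_u^nA_v^n}
\ \subseteq \
\bangle{A_v}^{n+N}
\ = \
\bangle{A_{(n+N)v}}.
$$
By~\eqref{degrees}, this means $A_{k(u+v)} = A_{ku}A_{kv}$ for all
$k \ge (e+1)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Since $u \in \omega(A)^\circ$, we have $lu - v \in \omega(A)$ for some
integer $l > 0$.
After scaling, $u$, $v$ and $u+v$ are standard, and there is a
nonzero $p \in A_{lu-v}$.
Set $B_n := A_{nu}A_{nv}$ and $C_n := A_{n(u+v)}$.
Then $B_n = B_1^n$, and~\eqref{reduction} becomes $C_{n+N} = B_nC_N$.
To each product $s = fg$ of nonzero elements $f \in A_u$ and $g \in A_v$,
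we attach two rings, both given as increasing unions:
$$
R_s \ := \ (A_f)_0(A_g)_0 \ = \ \bigcup_{n > 0} s^{-n}B_n,
\qquad
S_s \ := \ (A_s)_0 \ = \ \bigcup_{n > 0} s^{-n}C_n.
$$

We claim that $S_s$ is the normalization of $R_s$.
It is a finite $R_s$-module, because $S_s = R_s \cdot s^{-N}C_N$ and $C_N$ is
finite over $A_0$.
It is normal, being the degree zero part of the normal graded domain $A_s$.
Finally, the two rings have the same field of fractions:
for $h \in C_n$ we have $h/s^n = hp^n/(sp)^n$, where numerator and
denominator lie in $A_{n(l+1)u}$, so that division by $f^{n(l+1)}$
takes both into $R_s$.

The charts $\Spec\,(A_f)_0 \times \Spec\,(A_g)_0$ cover $Y(u) \times Y(v)$.
The preimage of such a chart under $\kappa$ is $\Spec(S_s)$,
and the comorphism $(A_f)_0 \otimes_\KK (A_g)_0 \to S_s$ has image $R_s$.
As $S_s$ is finite over $R_s$, the set $Z(u,v)$ meets the chart in the closed
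subvariety $\Spec(R_s)$.
Thus $Z(u,v)$ is normal if and only if $R_s = S_s$ for all $s$.

If $u,v$ is generating, then $B_n = C_n$ for infinitely many $n$, and so
$R_s = S_s$ for all $s$.
Conversely, suppose that $R_s = S_s$ for all $s$, and choose products
$s_1, \ldots, s_r$ as above that generate the $A_0$-module $B_1$.
Since $C_N$ is a finite $A_0$-module, there is an $e > 0$ with
$s_i^eC_N \subseteq B_{e+N}$ for all $i$.
For $n > re$, every monomial of degree $n$ in $s_1, \ldots, s_r$ contains
some $s_i^e$ as a factor. Hence
$$
C_{n+N}
\ = \
B_nC_N
\ = \
\sum_{i=1}^r B_{n-e}\, s_i^e\, C_N
\ \subseteq \
B_{n+N},
$$
and the pair $u,v$ is generating.
\end{proof}

\end{document}
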